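\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsfonts,amssymb,amsmath,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{ex}[theo]{Example}
\newtheorem{rqe}[theo]{Remark}
\numberwithin{equation}{section}

\def\O{\mathcal{O}}
\def\L{\mathcal{L}}
\def\B{\mathcal{B}}
\def\K{\mathcal{K}}
\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\CC{\mathbb{C}}
\def\GG{\mathbb{G}}
\def\ad{\mathrm{ad}}
\def\op{\mathrm{op}}
\def\la{\lambda}
\def\tH{\widetilde{H}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Pic}{Pic}
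\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Spec}{Spec}

\title{$K$-motives of spherical varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that the $K$-motive of a smooth projective spherical variety over an arbitrary field is a direct summand of the motive of a separable algebra. When the group is of inner type and the Galois action on the geometric Chow groups is trivial, we determine the motive completely: it is a sum of motives of Tits algebras. In characteristic zero the multiplicities are computed from the fixed loci of almost commuting pairs of group elements. We deduce that $K_0$ is torsion free in all cases, and we compute the Quillen $K$-theory of the wonderful compactification of every adjoint group of inner type.
\end{abstract}
\maketitle

\section{Introduction}
This article studies the algebraic $K$-theory of smooth projective spherical varieties over an arbitrary field. Two families of such varieties are classically understood. The $K$-theory of a twisted flag variety is that of a separable algebra, by Quillen \cite{Quillen} for Severi--Brauer varieties, Swan \cite{Swan} for quadrics and Panin \cite{Panin} in general. The $K$-theory of a toric variety is a direct summand of that of a separable algebra, by Merkurjev and Panin \cite{MP}. We extend the second statement to all spherical varieties, and the first to the inner forms of the split ones.

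\subsection{Main results}
The results concern the $K$-motive $U(X)$ of a smooth projective variety $X$, so they apply to Quillen's $K$-groups and to every other additive invariant. Our main result is Theorem \ref{thm:main}. Its first part says that if a reductive group $G$ acts on $X$ with finitely many geometric orbits, then $U(X)$ is a direct summand of $U(A)$ for a separable algebra $A$. There is no hypothesis on the field or on the form of $G$. Since $G$ may be anisotropic, $X$ need not carry a Bia{\l}ynicki-Birula decomposition. We replace $X$ by its product with the variety $\B$ of Borel subgroups. The decompositions attached to the individual Borel subgroups form a stratification of $X\times\B$ that involves no choice, and so descends to the ground field. Its strata are fibered in affine spaces over torus torsors on $\B$.

The second part is an exact computation. Suppose that $X$ is spherical, that $G$ is of inner type, and that the Galois group acts trivially on the geometric Chow groups of $X$. Then
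\[U(X)\cong\bigoplus_{\chi\in X^*(Z)}U(A_\chi)^{\oplus m_\chi},\]
where $Z$ is a central subgroup of the simply connected cover of the derived group and the $A_\chi$ are Tits algebras. The integers $m_\chi$ depend only on the split form $X_0$ of $X$. In characteristic zero we prove that
\[m_\chi=\frac1{|Z|}\sum_{z\in Z}\chi(z)\,e\bigl(X_0^{s_z}\cap X_0^{t_z}\bigr),\]
where $e$ is the Euler characteristic and $s_z,t_z$ are any two semisimple elements with commutator $z$.

As applications, Corollary \ref{cor:K0} shows that $K_0(X)$ is free of finite rank and that $\CH^2(X)$ is finitely generated, over any field. Theorem \ref{thm:wonderful} gives the motive of the wonderful compactification of an adjoint group of inner type in closed form, in every characteristic.

For outer forms we prove only the direct summand statement. We do not decide whether the summand is itself the motive of a separable algebra, and we do not construct exceptional collections.

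\subsection{Plan of the article}
In \S\ref{sec:review} we collect the results that we use. In \S\ref{sec:split} we treat the twists of a variety with a split group action and compute the multiplicities. In \S\ref{sec:strata} we construct the canonical stratification and prove a K\"unneth property for its strata. The main theorem and its applications are in \S\ref{sec:general}. In \S\ref{sec:examples} we work out wonderful compactifications and complete quadrics.

\subsection{General notations and conventions}
We fix a field $k$, a separable closure $k_s$ inside an algebraic closure $\bar k$, and put $\Gamma\coloneqq\mathrm{Gal}(k_s/k)$. A variety is a quasi-projective $k$-scheme, and $Y_s\coloneqq Y_{k_s}$. Unadorned products and tensor products are over $k$. Reductive groups are connected. A geometrically irreducible normal $G$-variety is \emph{spherical} if a Borel subgroup of $G_{\bar k}$ has a dense orbit. It then has finitely many geometric $G$-orbits \cite{Knop}. A \emph{separable algebra} is a finite product of central simple algebras over finite separable extensions of $k$. The character group of a diagonalizable group $Z$ is $X^*(Z)$, written additively. Torsors and cohomology are taken in the fppf topology.

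\subsection{Related work}
Tabuada \cite{Tabuada} placed the results of \cite{Panin,MP} in the setting of noncommutative motives. Tabuada and Van den Bergh \cite{TVdB} classified sums of motives of central simple algebras, and we use their classification. Ananyevskiy and Samokhin \cite{AS} recently lifted Panin's theorem to semiorthogonal decompositions. For toric varieties, recent progress concerns permutation representations on cohomology \cite{GQSX} and symmetric exceptional collections in the Fano case \cite{Wuebben}.

The equivariant $K$-theory of split spherical varieties is described by Uma \cite{Uma} for group compactifications and by Banerjee and Can \cite{BC} in general. The closest result that we know for anisotropic groups is the computation by Karpenko and Merkurjev \cite{KM} of the Chow motives of compactifications of $\SL_1(D)$, with $D$ of prime degree. Motivic uses of the Bia{\l}ynicki-Birula decomposition are found in \cite{Brosnan}. Our treatment of torus torsors follows the method of \cite{MP}. The structure of almost commuting pairs used in \S\ref{sec:examples} is due to Borel, Friedman and Morgan \cite{BFM}.

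\section{Review of $K$-motives}\label{sec:review}
\subsection{The category of $K$-motives}
For a variety $Y$ and a separable algebra $A$, let $\Coh(Y,A)$ be the category of coherent left $\O_Y\otimes A$-modules and $G_0(Y,A)$ its Grothendieck group. When $Y$ is smooth this is also the Grothendieck group $K_0(Y,A)$ of locally projective modules.

Following \cite{Panin,MP}, consider the additive category of pairs $(X,A)$, with $X$ smooth projective and $A$ separable, in which
\[\Hom\bigl((X,A),(Y,B)\bigr)=K_0(X\times Y,A^\op\otimes B).\]
Composition is convolution, and the identity is the class of $\O_\Delta\otimes A$. Let $\K$ be the idempotent completion. We write $U(X)$ for $(X,k)$ and $U(A)$ for $(\Spec k,A)$. The category $\K$ is symmetric monoidal and embeds fully faithfully in the category of noncommutative motives \cite{Tabuada}. Quillen's groups $K_n(X,A)$ are additive functors on $\K$. So is $(X,A)\mapsto G_0(X\times Y,A\otimes C)$, for any variety $Y$ and separable algebra $C$.

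\begin{theo}[Panin \cite{Panin}]\label{thm:Panin}
If $\B$ is the variety of Borel subgroups of a reductive group over $k$, then $U(\B)\cong U(A)$ for a separable algebra $A$.
\end{theo}

\begin{theo}[{Tabuada--Van den Bergh \cite[\S2]{TVdB}}]\label{thm:TVdB}
The class of finite sums of motives of central simple $k$-algebras is closed under direct summands. Two such sums $\bigoplus_{i=1}^aU(A_i)$ and $\bigoplus_{j=1}^bU(B_j)$ are isomorphic if and only if $a=b$ and, for each prime $p$, the $p$-primary parts of the Brauer classes $[A_i]$ and $[B_j]$ agree up to a permutation.
\end{theo}

In particular, if $P,P'$ are such sums and $N\oplus P\cong P'\oplus P$ in $\K$, then $N\cong P'$.

\subsection{Equivariant motives and twisting}\label{sec:twist}
Let $H$ be a reductive group. There is an analogous category $\K^H$, in which $H$ acts on $X$ and on $A$, and morphisms are given by equivariant $K_0$. Twisting by an $H$-torsor $E$ over $k$ is an additive functor $\K^H\to\K$, written $(X,A)\mapsto({}^EX,{}^EA)$; see \cite{Panin}. We use localization and homotopy invariance for equivariant $G$-theory, with coefficients in a separable algebra, as in \cite{Thomason,Merkurjev}.

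Let $\tH$ be split, semisimple and simply connected, with split maximal torus $T$. Its representation ring is a polynomial ring $R=\ZZ[v_1,\dots,v_r]$ on the classes of the Weyl modules of the fundamental weights $\omega_i$. The ring $R(T)$ is free of finite rank over $R$ \cite{Steinberg}. For every smooth $\tH$-variety $Y$ the natural map
\begin{equation}\label{eq:change-group}
R(T)\otimes_RK_0^{\tH}(Y)\to K_0^T(Y)
\end{equation}
is an isomorphism \cite[Proposition 4.1]{Merkurjev}.

Let $Z\subset\tH$ be a central subgroup. For $\chi\in X^*(Z)$ choose a nonzero $\tH$-module $V_\chi$ on which $Z$ acts by $\chi$. The \emph{Tits algebra} of an $\tH/Z$-torsor $E$ is $A_\chi\coloneqq{}^E\End(V_\chi)$. Up to a fixed sign, its Brauer class is the image under $\chi$ of the boundary of $E$ in $H^2(k,Z)$; see \cite{Tits}.

\subsection{Attracting sets}\label{sec:BB}
Let $\GG_m$ act on a smooth projective variety $X$ over any field. We use the theorem of Bia{\l}ynicki-Birula and Hesselink \cite{BB,Hesselink,Brosnan} in the following form. The fixed scheme is smooth. For each of its components $F_i$, the attracting set $X_i^+$ is locally closed and the limit map $X_i^+\to F_i$ is a Zariski locally trivial bundle of affine spaces. The partition into the $X_i^+$ is \emph{filtrable}: its members can be numbered so that every initial union is closed. If the fixed points are isolated and rational, and $\GG_m$ acts through a larger split torus, then each cell is equivariantly isomorphic to a representation of that torus.

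\subsection{Killing pairs}
A \emph{Killing pair} of a reductive group is a pair $(T,B)$ consisting of a maximal torus and a Borel subgroup containing it. The group $G(k_s)$ acts transitively on the Killing pairs of $G_s$, and the stabilizer of $(T,B)$ is $T(k_s)$. The tori of all Killing pairs are therefore canonically identified. They descend to a $k$-torus $T_G$, the \emph{abstract Cartan}; see \cite[\S1.1]{DL}, or \cite[\S4.2]{Chi} for a general base. We say that $G$ is of \emph{inner type} if $T_G$ is split. Equivalently, $G$ is an inner form of a split group.

\section{Split varieties and their twists}\label{sec:split}
\subsection{The graded equivariant $K$-group}\label{sec:graded}
\begin{defi}
Let $H$ be a split reductive group with split maximal torus $T_H$. A smooth projective $H$-variety $X_0$ is \emph{split} if the fixed scheme of $T_H$ is a finite set of $k$-points.
\end{defi}

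Fix such an $X_0$, with $n$ fixed points. Let $H'$ be the derived group of $H$, let $\tH\to H'$ be its simply connected cover, and let $Z$ be the kernel. Put $M\coloneqq K_0^{\tH}(X_0)$. Since $Z$ acts trivially on $X_0$, the decomposition into $Z$-weights makes $M$ an $X^*(Z)$-graded module over the $X^*(Z)$-graded ring $R=\ZZ[v_1,\dots,v_r]$. Each $v_i$ is homogeneous.

\begin{lem}\label{lem:projective}
The $R$-module $M$ is projective of rank $n$. The exterior product $M\otimes_RM\to K_0^{\tH}(X_0\times X_0)$ is an isomorphism. The $R$-valued pairing $\langle x,y\rangle\coloneqq[\mathrm{R}\Gamma(X_0,x\otimes y)]$ on $M$ is perfect.
\end{lem}
\begin{proof}
Let $T\subset\tH$ be the maximal torus that maps into $T_H$. A generic cocharacter of $T_H$ partitions $X_0$ into $n$ cells that are representations of $T$. Hence $K_0^T(X_0)$ is free over $R(T)$ on the structure sheaves of the cell closures. Likewise $K_0^T(X_0\times X_0)$ is free on their exterior products. The first two claims follow from \eqref{eq:change-group} and the faithful flatness of $R(T)$ over $R$.

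Write $[\O_\Delta]=\sum_ix_i\boxtimes y_i$. Then $x=\sum_i\langle x,x_i\rangle y_i$ for all $x\in M$. So the map $M\to\Hom_R(M,R)$ is a split injection between projective modules of the same rank, and hence is bijective.
\end{proof}

\begin{defi}\label{def:m}
For $\chi\in X^*(Z)$, let $m_\chi=m_\chi(X_0)$ be the rank of the degree $\chi$ part of the free abelian group $M/(v_1,\dots,v_r)M$.
\end{defi}

We have $\sum m_\chi=n$. The perfect pairing gives $m_\chi=m_{-\chi}$.

\begin{lem}\label{lem:constant}
The integers $m_\chi$ do not change under extension of $k$. If a split reductive group over $\ZZ_{(p)}$ acts on a smooth projective $\ZZ_{(p)}$-scheme $\mathcal X$ whose two fibers are split, then the two fibers have the same $m_\chi$.
\end{lem}
\begin{proof}
A map that preserves perfect pairings between projective modules of the same rank is bijective. Extension of scalars gives a graded $R$-linear map of this kind, which proves the first claim.

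For the second claim, the fixed scheme of the torus is finite \'etale over $\ZZ_{(p)}$, so the two ranks agree. The restriction $K_0^{\tH}(\mathcal X)\to K_0^{\tH}(\mathcal X_\QQ)$ is surjective, and its kernel is generated by sheaves on the special fiber. The derived restriction of such a sheaf to the special fiber has class zero, because the normal bundle is equivariantly trivial. Thus specialization $K_0^{\tH}(\mathcal X_\QQ)\to K_0^{\tH}(\mathcal X_{\mathbb F_p})$ is well defined. It is graded and $R$-linear, and it preserves the pairings by base change.
\end{proof}

\subsection{The motive of a twist}
\begin{theo}\label{thm:twist}
Let $X_0$ be a split $H$-variety and let $E$ be an $H'$-torsor over $k$, with Tits algebras $A_\chi$. Then
\[U({}^EX_0)\cong\bigoplus_{\chi\in X^*(Z)}U(A_\chi)^{\oplus m_\chi}.\]
\end{theo}

Every $H$-torsor over $k$ comes from an $H'$-torsor, since $H/H'$ is a split torus. So the theorem covers all twists by $H$-torsors.

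\begin{proof}
Write $R_\chi$ for the free graded $R$-module with one generator of degree $\chi$. A \emph{graded free} module is a finite sum of such modules.

\emph{Step 1: $M$ is stably graded free.} Choose a graded presentation of $M$. Homogenize its matrix for the usual degree in the $v_i$, using a new variable $h$ of $X^*(Z)$-degree zero. This gives a finitely generated $\ZZ\times X^*(Z)$-graded $R[h]$-module $M^h$ with $M^h/(h-1)M^h=M$.

The ring $R[h]$ has finite global dimension and is positively graded over $\ZZ$. Its finitely generated bigraded projective modules are therefore bigraded free, and $M^h$ has a finite bigraded free resolution. Setting $h=1$ is exact on $\ZZ$-graded modules, so $M$ has a finite graded free resolution. Since $M$ is projective, the resolution splits, and the splittings can be taken of degree zero. Thus $M\oplus P$ is graded free for some graded free $P$. Reducing modulo the $v_i$ determines the degrees of a basis:
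\begin{equation}\label{eq:stably-free}
M\oplus P\cong\Bigl(\bigoplus_\chi R_\chi^{\oplus m_\chi}\Bigr)\oplus P.
\end{equation}

\emph{Step 2: Passage to equivariant motives.} Consider the functor $\Phi\colon(Y,A)\mapsto K_0^{\tH}(Y,A)$ from $\K^{H'}$ to graded $R$-modules. It sends $(X_0,k)$ to $M$. By Morita equivalence it sends $(\Spec k,\End V_\chi)$ to $R_\chi$, with generator $V_\chi$. For any two objects $(Y,A)$ and $(Y',A')$ of these kinds we have
\begin{align*}
K_0^{H'}(Y\times Y',A^\op\otimes A')&=\bigl(\Phi(Y,A^\op)\otimes_R\Phi(Y',A')\bigr)_0\\
&=\Hom_R\bigl(\Phi(Y,A),\Phi(Y',A')\bigr)_0,
\end{align*}
by Lemma \ref{lem:projective} and Morita equivalence. Here the subscript denotes the part of degree zero. Thus $\Phi$ is fully faithful on finite sums of such objects, and \eqref{eq:stably-free} lifts to an isomorphism in $\K^{H'}$.

\emph{Step 3: Twisting and cancellation.} Twisting this isomorphism by $E$ gives
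\[U({}^EX_0)\oplus Q\cong\Bigl(\bigoplus_\chi U(A_\chi)^{\oplus m_\chi}\Bigr)\oplus Q,\]
where $Q$ is a sum of motives of Tits algebras. We cancel $Q$ by Theorem \ref{thm:TVdB}.
\end{proof}

\subsection{Multiplicities and almost commuting pairs}
Assume that $k$ has characteristic zero, and let $z\in Z(\bar k)$. A \emph{$z$-pair} is a pair of semisimple elements $s,t\in\tH(\bar k)$ with $sts^{-1}=zt$.

Such pairs exist. Take $t\in T(\bar k)$ with $v_i(t)=0$ for all $i$. Then $v_i(zt)=0$ for all $i$ as well, so $zt$ is conjugate to $t$ by an element $s$ of the normalizer of $T$. In characteristic zero every element of this normalizer is semisimple.

\begin{theo}\label{thm:formula}
For every $z$-pair $(s,t)$ we have
\[e(X_0^s\cap X_0^t)=\sum_\chi m_\chi\,\chi(z).\]
In particular the left side depends only on $z$. If we denote it by $e(z)$, then
\begin{equation}\label{eq:m}
m_\chi=\frac1{|Z|}\sum_{z\in Z(\bar k)}\chi(z)\,e(z).
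\end{equation}
\end{theo}
\begin{proof}
The data are defined over a finitely generated field, so by Lemma \ref{lem:constant} we may take $k=\CC$. Let $z$ act on $M_\CC$ by the scalar $\chi(z)$ in degree $\chi$.

Let $I\subset R_\CC$ be the ideal generated by the $v_i$ with $\omega_i(z)\ne1$. The action of $z$ on $M_\CC/IM_\CC$ is linear over the polynomial ring $R_\CC/I$. Its eigenspaces are projective modules, so they have constant rank. Both the origin and the class of $t$ lie in $\Spec(R_\CC/I)$, since $v_i(t)=v_i(zt)=\omega_i(z)v_i(t)$. Let $M_t$ be the fiber of $M_\CC$ at the class of $t$. Comparing it with the fiber at the origin gives
\begin{equation}\label{eq:trace}
\mathrm{tr}(z^{-1}\mid M_t)=\sum_\chi m_\chi\,\chi(z)^{-1}=\sum_\chi m_\chi\,\chi(z).
\end{equation}

For an equivariant vector bundle $V$, let $V_a$ be the $a$-eigenbundle of $t$ on $V|_{X_0^t}$, and put
\[c(V)\coloneqq\sum_aa\cdot\mathrm{ch}(V_a)\in H^*(X_0^t,\CC).\]
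This defines a ring homomorphism $c\colon M_t\to H^*(X_0^t,\CC)$. By the holomorphic Lefschetz formula \cite[\S4]{AtiyahSinger}, there is a class $\tau$ such that
\[\langle x,y\rangle(t)=\int_{X_0^t}c(x)c(y)\tau\qquad\text{for all }x,y\in M.\]
Since the pairing is perfect, $c$ is injective. The smooth projective variety $X_0^t$ is stable under a maximal torus of $H$ containing the image of $t$, and that torus has $n$ fixed points on it. So the cohomology of $X_0^t$ lies in even degrees and has dimension $n$. Therefore $c$ is bijective.

Since $Z$ acts trivially on $X_0$, the element $s$ preserves $X_0^t$. Suppose that $Z$ acts on $V$ by $\chi$. The relation $s^{-1}ts=z^{-1}t$ gives $s^*V_a\cong V_{\chi(z)a}$, and hence $s^*c(V)=\chi(z)^{-1}c(V)$. So \eqref{eq:trace} is the Lefschetz number of $s$ on $X_0^t$. As $s$ is semisimple, this is the Euler characteristic of its fixed locus. Formula \eqref{eq:m} follows from orthogonality of characters and $m_\chi=m_{-\chi}$.
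\end{proof}

\section{The K\"unneth property and a canonical stratification}\label{sec:strata}
For a general reductive group the Galois action is nontrivial, and algebras over extensions of $k$ must be allowed. We first isolate a property that is inherited from strata. We then verify it for a stratification attached to the group action.

\subsection{The K\"unneth property}
Let $A$ and $C$ be separable algebras. For $M\in\Coh(Y,A^\op)$ and $N\in\Coh(W,A\otimes C)$ we can form $M\boxtimes_AN\in\Coh(Y\times W,C)$. Since $A$ is separable, this is a functorial direct summand of $M\boxtimes N$. It is therefore exact in each variable.

\begin{defi}
A variety $Y$ has the \emph{K\"unneth property} if, for every variety $W$ and every separable algebra $C$, the group $G_0(Y\times W,C)$ is generated by the classes $[M\boxtimes_AN]$, where $A$ ranges over all separable algebras.
\end{defi}

\begin{lem}\label{lem:Kunneth}
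\leavevmode
\begin{enumerate}
\item If a closed subscheme $Y'\subset Y$ and its complement have the K\"unneth property, then so does $Y$.
\item Let $Y\to Y'$ be a flat morphism whose fiber at each point is an affine space over the residue field. If $Y'$ has the K\"unneth property, then so does $Y$.
\item A smooth projective variety $X$ has the K\"unneth property if and only if $U(X)$ is a direct summand of $U(A)$ for some separable algebra $A$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Every object of $\Coh(Y\setminus Y',A^\op)$ extends to $Y$. The claim follows from the exact sequence
\[G_0(Y'\times W,C)\to G_0(Y\times W,C)\to G_0((Y\setminus Y')\times W,C)\to0.\]

(2) It suffices to show that the pullback $G_0(Y'\times W,C)\to G_0(Y\times W,C)$ is surjective. Localization and noetherian induction, as in \cite[\S7, Proposition 4.1]{Quillen}, reduce this to the surjectivity of $G_0(C_K)\to G_0(C_K[x_1,\dots,x_d])$ for fields $K\supset k$. That is homotopy invariance for the noetherian ring $C_K$.

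(3) If $X$ has the property, write $[\O_\Delta]=\sum_i\pm[M_i\boxtimes_{A_i}N_i]$. This factors the identity of $U(X)$ through $U(\prod_iA_i)$. Conversely, suppose that $u\colon U(A)\to U(X)$ and $v\colon U(X)\to U(A)$ satisfy $uv=1$. Then every $\xi\in G_0(X\times W,C)$ equals $u\boxtimes_Av(\xi)$.
\end{proof}

\subsection{Torus torsors on the Borel variety}
Let $G$ be a reductive group over $k$ and let $\B$ be its variety of Borel subgroups.

\begin{prop}\label{prop:torsor}
Let $L/k$ be a finite separable extension, $S$ a torus over $L$, and $\pi\colon E\to\B_L$ an $S$-torsor. Then $E$, viewed as a $k$-variety, has the K\"unneth property.
\end{prop}
\begin{proof}
Fix $W$ and $C$. Choose an exact sequence $1\to Q\to P\to S\to1$ of tori over $L$ with $P$ quasi-trivial. Then $P$ is the unit group of an \'etale algebra, so it is open in an affine space $\mathbb A$ on which it acts linearly. For $Y=E\times W$, the forgetful map factors as
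\[G_0^P(Y,C)\xrightarrow{\sim}G_0^P(Y\times_L\mathbb A,C)\twoheadrightarrow G_0^P(Y\times_LP,C)=G_0(Y,C).\]
So it is enough to treat the class of a $P$-equivariant module $\mathcal F$.

The torus $Q$ acts trivially on $Y$, and $\mathcal F$ decomposes according to the Galois orbits of characters of $Q$. We may therefore assume that $\mathcal F$ is the direct image of an equivariant module on $E_{L'}\times W$ on which $Q$ acts by a single character $\chi$. Here $L'$ is the field of definition of $\chi$, and $E_{L'}=E\times_LL'$.

Over $k_s$, consider the $P$-equivariant line bundles on $E$ with $Q$-weight $\chi$. They exist, because $\chi$ extends to $P$. Their isomorphism classes form a torsor under $\Pic(\B_s)$, compatibly with $\mathrm{Gal}(k_s/L')$. The Galois group permutes the basis of $\Pic(\B_s)$ given by the fundamental weights, so $H^1(L',\Pic(\B_s))=0$. Hence one such bundle $\L$ is isomorphic to all of its conjugates.

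Push $\L$ forward from a finite separable field of definition. We obtain an equivariant vector bundle $V$ on $E_{L'}$ that becomes a sum of copies of $\L$ over $k_s$. Since $\End_P(\L)=H^0(\B_s,\O)=k_s$, the algebra $B\coloneqq\End_P(V)^\op$ is central simple over $L'$. Regard $V$ as a vector bundle on $E$ with a right action of $B$, and consider the exact functor
\[\Psi\colon\Coh(\B_L\times W,B\otimes C)\to\Coh(E\times W,C),\qquad N\mapsto V\otimes_{\O\otimes B}\pi^*N.\]

We claim that $\mathcal F$ lies in the essential image of $\Psi$. On $E_{L'}\times W$ the sheaf $\mathcal Hom(V,\mathcal F)$ has $Q$-weight zero, so it descends to a module $N$ on $\B_{L'}\times W$. View $N$ on $\B_L\times W$ by direct image. The evaluation map $\Psi(N)\to\mathcal F$ is an isomorphism, since over $k_s$ it is the usual Morita isomorphism for a sum of copies of $\L$.

The variety $\B_L=\B\times\Spec L$ has the K\"unneth property by Theorem \ref{thm:Panin} and Lemma \ref{lem:Kunneth}(3). So $[N]$ is a combination of classes $[M\boxtimes_AN']$, with $M\in\Coh(\B_L,A^\op)$ and $N'\in\Coh(W,A\otimes B\otimes C)$. The proposition follows from
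\[\Psi(M\boxtimes_AN')\cong(V\otimes_\O\pi^*M)\boxtimes_{A\otimes B}N'.\qedhere\]
\end{proof}

\subsection{The canonical stratification}
Let $X$ be a smooth projective $G$-variety with finitely many geometric orbits. For a Killing pair $(T,B)$ of $G_s$, let $\la$ be the sum of the positive coroots, and let $F\subset X_s$ be its fixed scheme.

\begin{lem}\label{lem:toric}
The torus $T$ has finitely many orbits on $F$. Each of them is defined over $k_s$ and is a torsor under a quotient torus of $T$.
\end{lem}
\begin{proof}
First work over $\bar k$. Fix $x\in X$ and a maximal torus $S$ of its reduced stabilizer $G_x$. The point $gx$ lies in $F$ exactly when $g^{-1}\la g$ takes values in $G_x$. After multiplying $g$ on the right by an element of $G_x$, this cocharacter takes values in $S$. Only finitely many cocharacters of $S$ are $G$-conjugate to $\la$. The centralizer of $\la$ is $T$, so each of them determines the coset $Tg$. Hence $F\cap Gx$ is a finite union of $T$-orbits.

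Each component of the smooth scheme $F$ therefore has an open orbit, and this orbit has a $k_s$-point. So the component is a toric variety over $k_s$ under a split quotient torus of $T$. The remaining claims are the usual description of its orbits.
\end{proof}

\begin{prop}\label{prop:strata}
The variety $X\times\B$ has a filtrable partition into finitely many smooth $k$-subvarieties $Y$ with the following property. There are a finite separable extension $L/k$, a torsor $E\to\B_L$ under an $L$-torus, and a flat morphism $Y\to E$ all of whose fibers are affine spaces.
\end{prop}
\begin{proof}
\emph{Step 1: Construction over $k_s$.} For a $T$-orbit $o\subset F$, let $X_o$ be its preimage under the limit map $p$ of $\la$. The $X_o$ form a filtrable partition of $X_s$. For $b\in B$ with image $\bar b\in T$, the element $\la(a)b\la(a)^{-1}$ tends to $\bar b$ as $a\to0$. Hence $X_o$ is $B$-stable and $p(bx)=\bar b\,p(x)$.

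Identify $X_s\times\B_s$ with $G_s\times^BX_s$. We obtain a filtrable partition into smooth strata $Y_o$, with morphisms
\[Y_o\coloneqq G_s\times^BX_o\longrightarrow E_o\coloneqq G_s\times^Bo\longrightarrow\B_s.\]
The first map is smooth. The second is a torsor under a quotient of $T$, acting on the factor $o$, by Lemma \ref{lem:toric}.

\emph{Step 2: Independence of the Killing pair.} Let $g\in G(k_s)$ conjugate $(T,B)$ to $(T',B')$. Then $o'=go$ is one of the orbits attached to $(T',B')$, and $Y_{o'}=Y_o$ as subvarieties of $X_s\times\B_s$. The formula $[h,x]\mapsto[hg^{-1},gx]$ defines an isomorphism $E_o\cong E_{o'}$. It is compatible with the two morphisms above and with the action of the abstract Cartan. It does not change when $g$ is multiplied on the right by an element of $T(k_s)$. So these isomorphisms depend only on the two Killing pairs, and they compose transitively.

\emph{Step 3: Descent.} An element of $\Gamma$ carries the objects attached to $(T,B)$ to those attached to the conjugate pair. By Step 2, we obtain a continuous semilinear action of $\Gamma$ on $\bigsqcup_oE_o$. It is compatible with the actions on $X_s\times\B_s$ and on $(T_G)_s$. Let $L$ be the fixed field of the stabilizer of $Y_o$. All the schemes are quasi-projective, so $Y_o\to E_o\to\B_s$ descends to morphisms $Y\to E\to\B_L$. The second one is a torsor under a quotient of $(T_G)_L$.

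The relation ``$Y_o$ meets the closure of $Y_{o'}$'' generates a partial order, because the partition is filtrable. The group $\Gamma$ preserves this order. So the strata of height at most $j$ have a closed $\Gamma$-stable union, and the strata of height exactly $j$ are open and closed in their union. Thus the varieties $Y$, one for each $\Gamma$-orbit of strata, form a filtrable partition of $X\times\B$.

\emph{Step 4: The fibers.} Let $y\in E$ be a point with residue field $K$. Its image in $\B$ is a Borel subgroup of $G_K$. Choose a maximal $K$-torus in it. The sum of the positive coroots is then a cocharacter defined over $K$. By Step 2, applied over a separable closure of $K$, we may use this Killing pair to compute the fiber. So $y$ corresponds to a $K$-rational fixed point of that cocharacter, and the fiber of $Y\to E$ at $y$ is its attracting set. It is an affine space over $K$ by \S\ref{sec:BB}.
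\end{proof}

\section{The general theorem}\label{sec:general}
\subsection{Spherical varieties of inner type}
The next lemma gives an intrinsic condition under which \S\ref{sec:split} applies.

\begin{lem}\label{lem:inner}
Let $X$ be a smooth projective spherical variety under a group $G$ of inner type. Suppose that $\Gamma$ acts trivially on $\CH^*(X_s)$. Then $X$ is the twist of a split $H$-variety by an $H$-torsor, where $H$ is the split form of a central quotient of $G$.
\end{lem}
\begin{proof}
After dividing by a central subgroup, we may assume that the center $Z_G$ acts faithfully on $X$. Let $H$ be the split form of $G$. Then $G$ is the twist of $H$ by an $H_\ad$-torsor $E$, and $Z_G=Z_H$ is diagonalizable. Let $\delta\in H^2(k,Z_H)$ be the obstruction to lifting $E$ to an $H$-torsor. We show that $\delta=0$.

Let $V$ be the space of sections of a very ample $G$-linearized line bundle on $X$. By faithfulness, the weights of $Z_H$ on $V$ generate $X^*(Z_H)$. Let $\chi$ be one of them. Over $k_s$, its weight space contains a Borel eigenvector, of some weight $\mu$ extending $\chi$. This eigenvector is unique up to scalars, because $X$ is spherical. So if $W_\mu$ is the Weyl module of $H$ with highest weight $\mu$, then $\Hom_{H_s}(W_{\mu,s},V_s)$ has dimension one.

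Put $A\coloneqq{}^E\End(W_\mu^*)$. Its Brauer class is $\pm\chi_*\delta$, and $G$ acts on $A$ by left multiplication through a homomorphism $G\to\GL_1(A)$. The space $(V\otimes A)^G$ is a right $A$-module of dimension $\deg A$, so $A$ is split. Thus $\chi_*\delta=0$ for a generating set of characters. The map $H^2(k,Z_H)\to\Hom(X^*(Z_H),\Br k)$ is injective by Kummer theory, and hence $\delta=0$.

Untwisting $X$ by a lift of $E$ gives a smooth projective spherical $H$-variety $X_0$. By Lemma \ref{lem:toric} the fixed scheme of $T_H$ is finite, and it is smooth. Since $H$ is connected, twisting does not change the Galois action on geometric Chow groups. The closures of the cells of a generic cocharacter form a basis of $\CH^*(X_{0,s})$, and $\Gamma$ permutes them as it permutes the fixed points. So all the fixed points are rational.
\end{proof}

\subsection{The main theorem and applications}
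\begin{theo}\label{thm:main}
Let $G$ be a reductive group over a field $k$. Let $X$ be a smooth projective $G$-variety with finitely many geometric orbits, for example a spherical variety.
\begin{enumerate}
\item There is a separable $k$-algebra $A$ such that $U(X)$ is a direct summand of $U(A)$.
\item Suppose that $X$ is spherical, that $G$ is of inner type, and that $\Gamma$ acts trivially on $\CH^*(X_s)$. Let $X_0$ be the split form of $X$ from Lemma \ref{lem:inner}. With the notation of \S\ref{sec:graded}, we have
\[U(X)\cong\bigoplus_{\chi\in X^*(Z)}U(A_\chi)^{\oplus m_\chi(X_0)},\qquad K_i(X)\cong\bigoplus_{\chi\in X^*(Z)}K_i(A_\chi)^{\oplus m_\chi(X_0)}\quad(i\ge0).\]
In characteristic zero the multiplicities are given by \eqref{eq:m}.
\end{enumerate}
\end{theo}
\begin{proof}
(1) The strata of Proposition \ref{prop:strata} have the K\"unneth property, by Proposition \ref{prop:torsor} and Lemma \ref{lem:Kunneth}(2). By parts (1) and (3) of that lemma, $U(X\times\B)$ is a direct summand of the motive of a separable algebra. Since $\mathrm R\Gamma(\B,\O)=k$, the class of $\O_\B$ defines morphisms $U(k)\to U(\B)\to U(k)$ whose composite is the identity. Therefore $U(X)$ is a direct summand of $U(X)\otimes U(\B)=U(X\times\B)$.

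(2) Combine Lemma \ref{lem:inner} with Theorems \ref{thm:twist} and \ref{thm:formula}.
\end{proof}

\begin{cor}\label{cor:K0}
Let $X$ be as in Theorem \ref{thm:main}(1).
\begin{enumerate}
\item The group $K_0(X)$ is free of finite rank and injects into $K_0(X_s)$.
\item The $\Gamma$-module $K_0(X_s)$ is a direct summand of a permutation module.
\item An endomorphism of $U(X)$ that vanishes over a field extension is zero.
\item The group $\CH^2(X)$ is finitely generated.
\end{enumerate}
\end{cor}
\begin{proof}
For a separable algebra $A$, the group $K_0(A)$ is free of finite rank and injects into $K_0(A_K)$ for every field extension $K$. Moreover $\Gamma$ permutes the basis of $K_0(A_s)$ given by the simple modules. This gives (1) and (2) by passing to direct summands. Applied to $A^\op\otimes A$, it gives (3). Finally, $\CH^2(X)$ is the second graded piece of the topological filtration on $K_0(X)$ \cite[Example 15.3.6]{Fulton}, so (4) follows from (1).
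\end{proof}

\begin{rqe}
Some hypothesis on the orbits is needed. Assume that the characteristic is not $2$. Let $X$ be a Ch\^atelet surface $y^2-az^2=f(x)$, where $a$ is a nonsquare and $f$ is a quartic with four distinct roots in $k$. A one-dimensional torus acts on $X$ with orbits of codimension one. We have $K_0(X_s)\cong\ZZ^2\oplus\Pic(X_s)$ and $H^1(k,\Pic(X_s))\cong(\ZZ/2)^2$. So Corollary \ref{cor:K0}(2) fails for $X$.
\end{rqe}

\section{Some basic examples}\label{sec:examples}
\subsection{Wonderful compactifications}
Let $G$ be split, semisimple and simply connected, with center $Z_G$ and simple roots $\Delta$. Let $X_0$ be the wonderful compactification of $G_\ad$. It is a smooth projective variety under $H=G_\ad\times G_\ad$, and it has a smooth projective model over $\ZZ$ \cite{Li}. Its orbits are
\begin{equation}\label{eq:orbits}
(G\times G)\times^{P_I\times P_I^-}L_{I,\ad},\qquad I\subset\Delta,
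\end{equation}
where $P_I$ and $P_I^-$ are the standard opposite parabolic subgroups with Levi factor $L_I$. They act on $L_{I,\ad}$ by left and right translation; see \cite[\S6.1]{BK}. The torus fixed points lie in the closed orbit, so $X_0$ is split.

For $z$ in the center of the complex group $G_\CC$, put
\[J_z\coloneqq\{\alpha\in\Delta\mid\omega_\alpha(z)\ne1\},\qquad L_z\coloneqq L_{J_z}.\]
Let $d_z$ be the order of the center of the derived group $L_z'$. Let $w_z$ be the order of the relative Weyl group $N_G(L_z)/L_z$.

\begin{theo}\label{thm:wonderful}
Let $k$ be any field. Let $X$ be the wonderful compactification of an inner form ${}^EG_\ad$, with Tits algebras $A_\chi$ for $\chi\in X^*(Z_G)$. Then
\[U(X)\cong\bigoplus_\chi U(A_\chi)^{\oplus n_\chi},\qquad n_\chi=\frac1{|Z_G|}\sum_{z\in Z_G(\CC)}\chi(z)\,(d_zw_z)^2.\]
\end{theo}
\begin{proof}
The variety $X$ is the twist of $X_0$ by $(E,E)$. The Tits algebra of $(\chi_1,\chi_2)$ is Brauer equivalent to $A_{\chi_1+\chi_2}$. So Theorem \ref{thm:twist} gives the decomposition with $n_\chi=\sum_{\chi_1+\chi_2=\chi}m_{(\chi_1,\chi_2)}$. By Lemma \ref{lem:constant} we may compute these numbers over $\CC$. Formula \eqref{eq:m} then gives $n_\chi=|Z_G|^{-1}\sum_z\chi(z)e(z,z)$. It remains to prove that $e(z,z)=(d_zw_z)^2$.

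\emph{Step 1: Choice of a pair.} Write $L=L_z$, and let $S$ be its connected center. The element $z$ lies in $L_I'$ if and only if $J_z\subset I$. In particular $z$ is central in $L'$, and every fundamental weight of $L'$ is nontrivial on it. An irreducible root system not of type $A$ has a fundamental weight in its root lattice. It follows that $L'=\prod_i\SL_{r_i}$ and that $z$ generates the center of each factor. Thus $d_z=\prod_ir_i$.

Rescaled clock and shift matrices give elements $a,b\in L'$ of finite order with $aba^{-1}=zb$. They act irreducibly in each factor. Any two pairs in $L'$ with commutator $z$ have conjugate images in $L_\ad$, and the centralizer of such an image has order $d_z^2$.

Choose $(c,c')\in S\times S$ so that each of its nonzero powers generates a dense subgroup. Then $s=(a,a)$ and $t=(bc,bc')$ form a $(z,z)$-pair. Their common fixed points are the points fixed by $S\times S$, by $(a,a)$ and by $(b,b)$.

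\emph{Step 2: The parabolic subgroups.} Consider such a point in an orbit \eqref{eq:orbits}, lying over a pair of parabolic subgroups $(P,P')$. Both subgroups contain $S$, $a$ and $b$. The torus $S\times1$ acts on the fiber by left translations and has a fixed point, so $S$ lies in the radical of $P$. Hence some Levi factor of $P$ lies in the centralizer $L$ of $S$. The parabolic subgroup $P\cap L$ of $L$ contains $a$ and $b$, so it equals $L$. Thus $L$ is a Levi factor of $P$, and likewise of $P'$.

Conversely, let $P$ have Levi factor $L$, and conjugate $(P,L)$ to some $(P_I,L_I)$. Then $z\in L_I'$, so $J_z\subset I$, and equality holds because the ranks agree. Hence the parabolic subgroups with Levi factor $L$ form a single orbit under $N_G(L)$, of cardinality $w_z$. This orbit contains both $P_{J_z}$ and $P_{J_z}^-$. So there are $w_z^2$ pairs $(P,P')$ to consider.

\emph{Step 3: The fibers.} Use elements of $N_G(L)$ to identify the fiber over such a pair with $L_\ad$. The torus $S\times S$ acts trivially on it. The fixed points of $(a,a)$ and $(b,b)$ are the elements that conjugate the image of one pair with commutator $z$ to the image of another. There are $d_z^2$ of them by Step 1. So the fixed locus consists of $(d_zw_z)^2$ points.
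\end{proof}

\begin{ex}
Let $A$ be a central simple algebra of degree $n$, and let $X$ be the wonderful compactification of $\PGL_1(A)$. An element $z$ of order $d$ has $d_z=d^{n/d}$ and $w_z=(n/d)!$. Let $c_d(j)$ be the sum of the $j$-th powers of the primitive $d$-th roots of unity. Then
\[K_i(X)\cong\bigoplus_{j=0}^{n-1}K_i(A^{\otimes j})^{\oplus n_j},\qquad n_j=\frac1n\sum_{d\mid n}c_d(j)\bigl(d^{n/d}(n/d)!\bigr)^2.\]
For $n=2$ the multiplicities are $(4,0)$, as expected since $X=\mathbb P^3$. For $n=3$ they are $(18,9,9)$. This agrees with the description of $X$ as the blow-up of $\mathbb P^8$ along the product of the Severi--Brauer varieties of $A$ and $A^\op$.
\end{ex}

\subsection{Complete quadrics}
Assume that $k$ has characteristic zero. Let $X_0$ be the variety of complete quadrics in $\mathbb P^{n-1}$, with $H=\PGL_n$. A point of $X_0$ is a partial flag together with a nondegenerate quadratic form, up to scalars, on each graded piece. Define integers $q_n$ and $q_m'$ by
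\[\sum_{n\ge0}q_n\frac{x^n}{n!}=\frac1{1-x-x^2/2},\qquad\sum_{m\ge0}q_m'\frac{x^m}{m!}=\frac1{1-3x-2x^2}.\]

The torus fixed points correspond to ordered partitions of $\{1,\dots,n\}$ into blocks of size one or two. So $e(1)=q_n$. If two elements rescale a nonzero quadratic form, their commutator fixes it. So $e(z)=0$ unless $z^2=1$.

Finally let $n=2m$ and $z=-1$. Choose $a$, $b$ and $S$ as in the proof of Theorem \ref{thm:wonderful}. They decompose the standard representation into $m$ pairwise nonisomorphic irreducible planes. At a fixed point, each graded piece is one of these planes or a sum of two of them, because its form is a nondegenerate eigenvector of $S$. There are three invariant lines of forms in the first case and four in the second. Hence $e(-1)=q_m'$.

By Theorems \ref{thm:twist} and \ref{thm:formula}, the variety $X$ of complete quadrics on the Severi--Brauer variety of $A$ has motive
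\[U(X)\cong\bigoplus_{j=0}^{n-1}U(A^{\otimes j})^{\oplus m_j},\qquad m_j=\frac{q_n+(-1)^jq'_{n/2}}{n},\]
where $q'_{n/2}=0$ for odd $n$. For $n=4$ the multiplicities are $(22,11,22,11)$.

\end{document}
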